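\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,esint}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title{Pointwise multipliers of Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the pointwise multipliers of the Besov space $B^s_{p,q}(\RR^n)$ for all $s\in\RR$ and $1\le p,q\le\infty$, for all $s$ and $q$ when $0<p\le1$, and for all $q$ when $s\ne0$ and $p<\infty$. Applications concern the dependence of the multiplier space on $q$, Lipschitz multipliers of critical order, and lacunary series.
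\end{abstract}

\maketitle

\section{Introduction}

This paper determines which functions multiply a Besov space into itself. Fix a smooth, real, radial function $\varphi_0$ which equals $1$ for $|\xi|\le\frac54$ and $0$ for $|\xi|\ge\frac32$, and put $\varphi_j(\xi)=\varphi_0(2^{-j}\xi)-\varphi_0(2^{1-j}\xi)$ for $j\ge1$. Write $\Delta_jf=\varphi_j(D)f=\Phi_j*f$. For $s\in\RR$ and $0<p,q\le\infty$, the space $B^s_{p,q}=B^s_{p,q}(\RR^n)$ consists of the tempered distributions with
$$\|f\|_{B^s_{p,q}}=\big\|\big(2^{js}\|\Delta_jf\|_p\big)_{j\ge0}\big\|_{\ell^q}<\infty .$$
Its multiplier space $M(B^s_{p,q})$ is the set of $m\in\Sch'$ such that
\begin{equation}\label{eq:def}
\|mf\|_{B^s_{p,q}}\le C\|f\|_{B^s_{p,q}},\qquad f\in\Sch,
\end{equation}
and $\|m\|_M$ denotes the least $C$. The Schwartz class is dense when $p,q<\infty$. We keep the a priori inequality \eqref{eq:def} as the definition in the other cases too.

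Put $\sigma_p=n(1/p-1)_+$. It is classical that Lipschitz functions of order larger than $\max\{s,\sigma_p-s\}$ are multipliers \cite[Section 2.8]{Tr1}, and many finer sufficient conditions are collected in \cite{RS}. The problem of describing $M(B^s_{p,q})$ exactly goes back to Peetre \cite{Pe}. We recall the cases in which, to our knowledge, it has been solved.

Most of them lie on the diagonal $p=q$. Maz'ya and Shaposhnikova \cite{MS} treated $p=q\ge1$ and $s>0$, using capacities when $p>1$. The case $p=q\le1$, $s>\sigma_p$ is contained in work of Netrusov \cite{Ne} and Sickel \cite{Si}. Li, Sickel, Yang and Yuan \cite{LSYY1} extended it to all $s\in\RR$.

Off the diagonal, Besov norms cannot be recovered by summing local pieces; see Bourdaud \cite{Bo}. Nguyen and Sickel \cite{NS} completed the solution for $s>n/p$, where $B^s_{p,q}$ is an algebra. For $s\le n/p$ there are results for special indices, notably those of Gulisashvili \cite{Gu} for $q=1$ and of Netrusov \cite{Ne} for $B^{n/p}_{p,\infty}$ with $p\le1$. In smoothness zero, Koch and Sickel \cite{KS} found the multipliers of $B^0_{\infty,1}$ and $B^0_{\infty,\infty}$. The paper \cite{LSYY2} has characterizations for $q=\infty$ and $p\in\{1,\infty\}$, and separate necessary and sufficient conditions for $1<p<\infty$.

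We know of no description for general $p\ne q$ when $|s|<n/p$, nor of one for $B^0_{p,p}$ with $1<p<\infty$, $p\ne2$. Both are contained in the theorem below.

Let $\DD_k$ be the family of dyadic cubes of side $2^{-k}$, let $\DD=\bigcup_{k\ge0}\DD_k$, and let $E_k$ be averaging over the cubes of $\DD_k$. Put $d_0=E_1$ and $d_k=E_{k+1}-E_k$ for $k\ge1$. Let $[g]_j$ be the step function equal to $\sup_Q|g|$ on each $Q\in\DD_j$. For $m\in L^\infty$ set
$$a_j=[\Delta_jm]_j,\qquad b_j=[d_jm]_j .$$

\begin{Definition}\label{def:test}
Let $m\in L^\infty$, $s\in\RR$, $0<p<\infty$, and let $v=(v_k)$, $w=(w_j)$ be sequences of positive numbers.
\begin{enumerate}[\upshape(i)]
\item For $P\in\DD_k$ and $h:\DD\to[0,\infty)$ put
$$U(P)=\sum_{j\ge k}(w_j2^{js})^p\int_Pa_j^p,\qquad
\rho(P)=\frac{U(P)}{(v_k2^{ks})^p|P|},\qquad
\cC(h)=\sup_{R\in\DD}\frac1{U(R)}\sum_{P\subseteq R}h(P)U(P).$$
Define $\cK^s_p(v,w)=\sup\rho^{1/p}$ if $p\le1$, and $\cK^s_p(v,w)=\cC(\rho^{p'-1})^{1/p'}$ if $p>1$.

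\item Let $p>1$. Form $U,\rho,\cC$ with $s=0$ and with $b_j$ in place of $a_j$. Let $\omega(P)$ be the maximum of $|U(P')-U(P'')|/U(P)$ over the children $P',P''$ of $P$. Define
$$\cL_p(v,w)=\cC(\omega^{p'}\rho^{p'-1})^{1/p'}+
\begin{cases}\sup\rho^{1/p},&p\le2,\\ \cC\big(\rho^{2/(p-2)}\big)^{1/2-1/p},&p>2.\end{cases}$$

\item Let $0<q\le\infty$ and $1/r=|1/p-1/q|$. For a function $K(v,w)$ put $\br{K}_{p,p}=K(1,1)$ and
$$\br{K}_{p,q}=\sup_{\|w\|_{\ell^r}\le1}\ \inf_{\|v\|_{\ell^r}\le1}K(v,w)\quad(q>p),\qquad
\br{K}_{p,q}=\sup_{\|1/v\|_{\ell^r}\le1}\ \inf_{\|1/w\|_{\ell^r}\le1}K(v,w)\quad(q<p).$$
\end{enumerate}
Here $0/0=0$, and the constants in {\upshape(i)} and {\upshape(ii)} are infinite if some $U(P)$ is.
\end{Definition}

For $p\le1$ we also need the moment constant
\begin{equation}\label{eq:N}
\cN=\sup\bigg\|\bigg(2^{ks}\Big\|\sum_{j\ge k}c_j2^{j(\sigma_p-s)}\Delta_jm(x_j)\,\Phi_k(\cdot-x_j)\Big\|_p\bigg)_k\bigg\|_{\ell^q}.
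\end{equation}
The supremum is over all points $x_j\in\RR^n$ and finitely supported scalars with $\|c\|_{\ell^q}\le1$. Finally, put $\cA=\br{\cK^s_p}_{p,q}$, except in the limiting case $s=n/p$, $p\le1$, $q>p$. In that case put
\begin{equation}\label{eq:limit}
\cA=\sup_{P_k\in\DD_k,\ \|c\|_{\ell^q}\le1}\bigg\|\bigg(2^{js}\Big\|a_j\sum_{k\le j}c_k1_{P_k}\Big\|_p\bigg)_j\bigg\|_{\ell^q},
\end{equation}
which is a condition of the kind found in \cite{Ne}.

\begin{Theorem}\label{thm:main}
Let $s\in\RR$, $0<p<\infty$ and $0<q\le\infty$. In each case below, $m\in M(B^s_{p,q})$ if and only if $m\in L^\infty$ and the right-hand side is finite.
\begin{enumerate}[\upshape(a)]
\item If $p\le1$, then $\|m\|_M\sim\|m\|_\infty+\cA+\cN$.
\item If $p>1$ and $s\ne0$, then
$$\|m\|_M\sim\|m\|_\infty+\begin{cases}\br{\cK^s_p(v,w)}_{p,q},&s>0,\\[2pt] \br{\cK^{-s}_{p'}(1/w,1/v)}_{p,q},&s<0.\end{cases}$$
\item If $p>1$, $s=0$ and $q\ge1$, then $\|m\|_M\sim\|m\|_\infty+\br{\cL_p}_{p,q}+\br{\cL_{p'}}_{p',q'}$.
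\end{enumerate}
\end{Theorem}

Some comments are in order. First, $M(B^s_{\infty,q})=M(B^{-s}_{1,q'})$ for $q\ge1$, by the duality \eqref{eq:dual} below. Thus the theorem covers every Besov space with $1\le p,q\le\infty$. It does not cover $q<1$ when $p=\infty$, or when $s=0$ and $p>1$.

Second, $\cK^s_p$ and $\cL_p$ are tests on one cube at a time. For $q\ne p$ they involve auxiliary weights, which depend on the scale and not on the position. These play the role of the weights in Schur's test. Theorem \ref{thm:matrix} explains their presence: the multiplier problem contains the problem of estimating an arbitrary nonnegative triangular matrix on $\ell^{q/p}$.

Third, in (a) one may omit $\cA$ if $s<0$, and $\cN$ if $s>\sigma_p$. Moreover,
\begin{equation}\label{eq:Nsmall}
\cN\sim\sup_{j\ge0}\Big(\sum_{i=0}^j2^{i(\sigma_p-s)q}\Big)^{1/q}\|\Delta_jm\|_\infty\qquad\text{if }q\le p\le1.
\end{equation}

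Our starting point is the method of Bui and Ly \cite{BL} for Calder\'on--Zygmund operators on $h^p$; see also \cite{Ko,DLPV}. They treat the image of an atom as a molecule whose moments are small rather than zero, and they measure those moments by testing the adjoint on cut-off polynomials. Multiplication by $m$ destroys cancellation in the same way. For an exact result with $q\ne p$, however, it is not enough to bound the defect of each molecule separately. We keep the defect as a point mass, and use tests on cut-offs at every scale to show that the rest is summable (Proposition \ref{prop:mol}). In (a) and (b) this leaves two operators on the dyadic tree.

The remaining tools have well-known sources. The splitting by frequencies is the paraproduct method \cite{Pe,RS}. The condition $\cK^s_p<\infty$ is of the type introduced by Kerman and Sawyer \cite{KeS}; we use its tree form \cite{ARS}. The weights come from the factorization method of Maurey and Rubio de Francia \cite[Chapter VI]{GR}. In (c) positivity is lost, and we replace it by martingale arguments.

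Section \ref{sec:prelim} contains the molecular estimate and the study of the tree operators. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the applications are in Section \ref{sec:apps}.

\medskip
\textbf{Notation:} Implicit constants depend only on $n,s,p,q$ and fixed auxiliary functions. We put $p'=\infty$ if $p\le1$, write $B=B^s_{p,q}$, and let $z_P$ be the lower corner of $P$. For a sequence of functions $g=(g_k)_{k\ge0}$,
$$\|g\|_Y=\big\|(2^{ks}\|g_k\|_p)_k\big\|_{\ell^q},\qquad \|g\|_{Y(v)}=\big\|(v_k2^{ks}\|g_k\|_p)_k\big\|_{\ell^p}.$$
A scalar family $\lambda=(\lambda_P)_{P\in\DD}$ is identified with the step functions $\lambda_k=\sum_{P\in\DD_k}\lambda_P1_P$. Operator norms are taken over finitely supported $\lambda$, and in $Y$ unless stated otherwise. Independent random signs are denoted by $\ve_i$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Molecules with approximate cancellation}

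Fix $L>n/\min\{1,p\}$ and put
$$g^{*k}(x)=\sup_y|g(y)|(1+2^k|x-y|)^{-L}.$$
This function has comparable values on the closure of each cube of $\DD_k$. We have
\begin{equation}\label{eq:peetre}
\|g^{*k}\|_p\lesssim\|g\|_p,\qquad \|g\|_\infty\lesssim2^{kn/p}\|g\|_p
\end{equation}
if $g$ is constant on the cubes of $\DD_k$, or has spectrum in $\{|\xi|\le2^{k+2}\}$. In the latter case also $|\nabla g|^{*k}\lesssim2^kg^{*k}$; see \cite[Chapter 1]{Tr1}. For $h\ge0$ and $j\ge k$, convexity if $p>1$ and the $p$-triangle inequality if $p\le1$ give
\begin{equation}\label{eq:aver}
\Big\|\int\frac{2^{kn}h(y)\,dy}{(1+2^k|\cdot-y|)^L}\Big\|_p\lesssim\|E_kh\|_p,\qquad
\big\|E_k|\lambda_j|\big\|_p\le2^{(j-k)\sigma_p}\|\lambda_j\|_p .
\end{equation}
We often sum over scales as follows. If $2^{js}\|g_{jk}\|_p\le2^{-\delta|j-k|}x_k$ with $\delta>0$, then $\|(\sum_kg_{jk})_j\|_Y\lesssim\|x\|_{\ell^q}$.

Fix an even Schwartz function $\Theta\ge0$ with spectrum in $\{|\xi|\le\frac14\}$ and $\Theta\ge1$ on $\{|x|\le2\sqrt n\}$. Put $\Theta_k=2^{kn}\Theta(2^k\cdot)$. Given $m\in L^\infty$, a finitely supported $\lambda$, and points $y_Q\in\overline Q$, define
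\begin{equation}\label{eq:synth}
f_j^\lambda=\sum_{Q\in\DD_j}\lambda_Q|Q|\,\Phi_j(\cdot-y_Q),\qquad
\nu_j^\lambda=\sum_{Q\in\DD_j}\lambda_Q|Q|\,\Delta_jm(y_Q)\,\delta_{y_Q},\qquad f^\lambda=\sum_jf^\lambda_j .
\end{equation}
Then $|f_j^\lambda|\lesssim\lambda_j^{*j}$. As $\Delta_if_j^\lambda=0$ for $|i-j|>1$, we get $\|f^\lambda\|_B\lesssim\|\lambda\|_Y$. The measure $\nu^\lambda_j$ records the integrals of the molecules that make up $mf_j^\lambda$. The errors below are controlled by
\begin{equation}\label{eq:Gamma}
\Gamma=\|m\|_\infty+\sup_{k\le j}\ \sup_{P\in\DD_k}\bigg\{2^{(j-k)s}\Big(\fint_Pa_j^p\Big)^{1/p}+2^{(j-k)(\sigma_p-s)}\Big(\fint_Pa_j^{p'}\Big)^{1/p'}\bigg\}.
\end{equation}

\begin{Proposition}\label{prop:mol}
Let $j\ge k$, let $g\in\Sch$ have spectrum in $\{|\xi|\le2^{k+1}\}$, and let $\Psi_k$ be $\Phi_k$ or $\Theta_k$. Then
\begin{align}
2^{js}\|\Delta_j(mg)-g\,\Delta_jm\|_p&\lesssim2^{k-j}\,\Gamma\,2^{ks}\|g\|_p,\label{eq:E1}\\
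2^{ks}\|\Psi_k*(mf_j^\lambda-\nu_j^\lambda)\|_p&\lesssim2^{k-j}\,\Gamma\,2^{js}\|\lambda_j\|_p.\label{eq:E2}
\end{align}
\end{Proposition}

Both bounds come from one cancellation estimate for the molecule $m\Phi_j(\cdot-y)$.

\begin{Lemma}\label{lem:mol}
Put $\widetilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$, where $\Delta_{-1}=0$. Let $M_{j,k}=\|m\|_\infty$ if $k\le j<k+3$, and $M_{j,k}=(\widetilde\Delta_jm)^{*j}$ if $j\ge k+3$. For $g$ as in Proposition \ref{prop:mol},
$$\Big|\int m(x)\Phi_j(x-y)g(x)\,dx-\Delta_jm(y)g(y)\Big|\lesssim2^{k-j}M_{j,k}(y)\,g^{*k}(y).$$
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:mol}]
The difference equals $\int m(x)\Phi_j(x-y)(g(x)-g(y))\,dx$, and
$$|g(x)-g(y)|\lesssim2^{k-j}(1+2^j|x-y|)^{L+1}g^{*k}(y).$$
This suffices if $j<k+3$. If $j\ge k+3$, the function paired with $m$ has spectrum in $\{\frac382^j\le|\xi|\le\frac742^j\}$, where the symbol of $\widetilde\Delta_j$ is $1$. So $m(x)$ may be replaced by $\widetilde\Delta_jm(x)$, whose modulus is at most $(1+2^j|x-y|)^LM_{j,k}(y)$. Now use the rapid decay of $\Phi_j$.
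\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mol}]
Let $u\in\{p,p'\}$ be finite and $j\ge k+3$. Then $M_{j,k}^u$ is dominated by the convolution of $a_{j-1}^u+a_j^u+a_{j+1}^u$ with the integrable kernel $2^{jn}(1+2^j|x|)^{-Lu}$. Hence, for $P\in\DD_k$,
\begin{equation}\label{eq:Mjk}
\Big(\fint_PM_{j,k}^p\Big)^{1/p}\lesssim2^{(k-j)s}\Gamma,\qquad
\Big(\fint_PM_{j,k}^{p'}\Big)^{1/p'}\lesssim2^{(j-k)(s-\sigma_p)}\Gamma .
\end{equation}
The cases $p'=\infty$ and $j<k+3$ of these bounds are immediate. The first bound gives $\|M_{j,k}g^{*k}\|_p\lesssim2^{(k-j)s}\Gamma\|g\|_p$, and \eqref{eq:E1} follows from the lemma.

Next apply the lemma with $g=\Psi_k(x-\cdot)$ and $y=y_Q$, and sum over $Q$. This gives
$$|\Psi_k*(mf_j^\lambda-\nu^\lambda_j)(x)|\lesssim2^{k-j}\int\frac{2^{kn}M_{j,k}(y)|\lambda_j(y)|}{(1+2^k|x-y|)^L}\,dy .$$
By \eqref{eq:aver}, it remains to see that $\|E_k(M_{j,k}|\lambda_j|)\|_p\lesssim2^{(j-k)s}\Gamma\|\lambda_j\|_p$. This follows from the second bound in \eqref{eq:Mjk}, with H\"older's inequality if $p>1$ and with \eqref{eq:aver} if $p\le1$.
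\end{proof}

\subsection{Operators on the dyadic tree}

The main terms left by Proposition \ref{prop:mol} lead to
$$(H\lambda)_j=a_j\sum_{k\le j}\lambda_k,\qquad (H^*\lambda)_k=E_k\sum_{j\ge k}a_j\lambda_j,\qquad(\cR\lambda)_k=\Phi_k*\sum_{j\ge k}\nu_j^\lambda .$$
The norm $\|\cR\|$ includes a supremum over the points $y_Q$. We also put $(H_u\lambda)_j=a_j(\sum_{k\le j}|\lambda_k|^u)^{1/u}$ for $0<u\le\infty$. By \eqref{eq:aver} and summation over scales,
\begin{equation}\label{eq:triv}
\|\cR\|\lesssim\|H^*\|,\qquad\|H\|\lesssim\|m\|_\infty\ \text{ if }s<0,\qquad\|H^*\|\lesssim\|m\|_\infty\ \text{ if }s>\sigma_p .
\end{equation}

\begin{Proposition}\label{prop:tree}
We have $\|H\|\sim\cA$. If $p>1$, then $\|H^*\|\sim\br{\cK^{-s}_{p'}(1/w,1/v)}_{p,q}$. If $p\le1$, then $\|\cR\|\sim\cN$, and \eqref{eq:Nsmall} holds.
\end{Proposition}

We use the two-weight Hardy inequality on a tree \cite{ARS}, which is the dual form of the dyadic Carleson embedding theorem. Let $\mu$ be a measure on $\DD$, put $T(P)=\{Q\in\DD:Q\subseteq P\}$, and suppose $U(P)=\mu(T(P))$ is finite for all $P$. For $1<p<\infty$, $h\ge0$ and $V>0$, the least constant in
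\begin{equation}\label{eq:ARS}
\Big\|\sum_Ph(P)\lambda_P1_{T(P)}\Big\|_{L^p(\mu)}\le C\Big(\sum_P|\lambda_P|^pV(P)\Big)^{1/p}
\end{equation}
is comparable to $\cC\big(h^{p'}(U/V)^{p'-1}\big)^{1/p'}$.

We also need three lemmas. The first is a version of the factorization argument of \cite[Chapter VI]{GR}.

\begin{Lemma}\label{lem:weights}
To each $f$ in a vector space assign nonnegative sequences $x(f)$, $y(f)$, positively homogeneous in $f$, with $x(f)$ finitely supported. Let $K(v,w)$ be the least constant in $\|w\,y(f)\|_{\ell^p}\le K\|v\,x(f)\|_{\ell^p}$. Let $A$ be the least constant such that, for all finite families $(f_i)$,
\begin{equation}\label{eq:vector}
\Big\|\Big(\sum_iy(f_i)^p\Big)^{1/p}\Big\|_{\ell^q}\le A\Big\|\Big(\sum_ix(f_i)^p\Big)^{1/p}\Big\|_{\ell^q}.
\end{equation}
Then $A\sim\br{K}_{p,q}$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
The case $q=p$ is clear. By H\"older's inequality and its converse,
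$$\|x\|_{\ell^q}=\sup_{\|w\|_{\ell^r}\le1}\|wx\|_{\ell^p}\quad(q>p),\qquad
\|x\|_{\ell^q}=\inf_{\|1/v\|_{\ell^r}\le1}\|vx\|_{\ell^p}\quad(q<p).$$
Weighted $\ell^p$ inequalities pass to $p$-sums, so $A\le\br{K}_{p,q}$.

Conversely, let $A<\infty$. Consider the convex cone of pairs $(X,W)$, where $X=\sum_ix(f_i)^p$ and $W$ is finitely supported with $0\le W\le\sum_iy(f_i)^p$. The set $Z=\{z:z_j\ge2^{-j-2},\ \sum_jz_j\le1\}$ is convex, and compact in the product topology. Fix $w$ with $\|w\|_{\ell^r}\le1$ if $q>p$, or $v$ with $\|1/v\|_{\ell^r}\le1$ if $q<p$. Put, respectively,
$$F=\sum_jw_j^pW_j-2^{p/r}A^p\sum_jz_j^{p/r}X_j,\qquad
F=\sum_jz_j^{-p/r}W_j-2^{p/r}A^p\sum_jv_j^pX_j .$$
In both cases $F$ is linear in $(X,W)$, and is continuous and convex in $z\in Z$. In the first case this uses $p\le r$.

For a given $(X,W)$, let $z^0$ be a probability vector giving equality in H\"older's inequality, and put $z_j=\frac12z_j^0+2^{-j-2}$. Then $F\le0$ by \eqref{eq:vector}. By the minimax theorem, a single $z\in Z$ makes $F\le0$ on the whole cone. Taking $v=z^{1/r}$, respectively $w=z^{-1/r}$, gives $K(v,w)\le2^{1/r}A$.
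\end{proof}

The next lemma holds for any nonnegative functions $a_j$ that are constant on the cubes of $\DD_j$.

\begin{Lemma}\label{lem:max}
If $q\le p$ or $s\ne n/p$, then $\|H_p\|\lesssim\|H_\infty\|$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:max}]
We may take $\lambda\ge0$.

\underline{Case 1:} $q\le p$. Put $X_P=\sum_{P'\supseteq P}\lambda_{P'}^p$ and let $\theta$ be uniform on $[0,1]$. Set $\lambda'_P=X_P^{1/p}$ if $(X_P-\lambda_P^p,X_P]$ contains a number $2^{i+\theta}$ with $i\in\mathbb Z$, and $\lambda_P'=0$ otherwise. The first event has probability $\lesssim\lambda_P^p/X_P$, so $\EE(\lambda_P')^p\lesssim\lambda_P^p$. By concavity, $\EE\|\lambda'\|_Y^q\lesssim\|\lambda\|_Y^q$. If $X_Q>0$, the largest $2^{i+\theta}\le X_Q$ exceeds $X_Q/2$ and lies in the interval belonging to some $P\supseteq Q$. Hence $H_p\lambda\le2^{1/p}H_\infty\lambda'$ for every $\theta$.

\underline{Case 2:} $q>p$ and $s<n/p$. The quantity $\|H_p\lambda\|_Y^p$ is a convex function of $(\lambda_P^p)$. Fix a finite support and the sums $\sum_{P\in\DD_k}\lambda_P^p=c_k^p$. On the resulting product of simplices the maximum occurs at a vertex. So we may assume $\lambda_k=c_k1_{P_k}$. On the same cubes put $\lambda'_k=(\sum_{i\le k}c_i^p)^{1/p}1_{P_k}$. Then $H_p\lambda\le H_\infty\lambda'$. Since $\|\lambda\|_Y=\|(2^{k(s-n/p)}c_k)\|_{\ell^q}$ and $s<n/p$, we have $\|\lambda'\|_Y\lesssim\|\lambda\|_Y$.

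\underline{Case 3:} $s>n/p$. Put $\lambda_R'=(\sum_{P\subseteq R}\lambda_P^p)^{1/p}$ for $R\in\DD_0$, and $\lambda'=0$ on the other levels. Again $H_p\lambda\le H_\infty\lambda'$, and $\|\lambda'\|_Y^p=\sum_k2^{kn}\|\lambda_k\|_p^p\lesssim\|\lambda\|_Y^p$.
\end{proof}

The last lemma does not require positivity. Its proof uses a truncation in the manner of Hoffmann-J{\o}rgensen \cite{HJ}, and the elementary inequality
\begin{equation}\label{eq:signs}
\max_i|\zeta_i|^t\le2\,\EE\Big|\sum_i\ve_i\zeta_i\Big|^t,\qquad t>0,\ \zeta_i\in\mathbb C .
\end{equation}
To see \eqref{eq:signs}, fix all signs but $\ve_i$. One of the two values of $\ve_i$ makes the sum at least $|\zeta_i|$ in modulus.

\begin{Lemma}\label{lem:one}
Let $p\le1$ and $q\ge p$. Let $T$ be a linear map from finitely supported families $\lambda$ to sequences of functions. Suppose that $\|T\lambda\|_Y\le\|\lambda\|_Y$ whenever $\lambda$ has at most one nonzero entry in each $\DD_j$. Then $\|T\|\lesssim1$.
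\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Put $c_j^p=\sum_{Q\in\DD_j}|\lambda_Q|^p$. Independently for each $j$ with $c_j\ne0$, choose $Q_j\in\DD_j$, taking $Q$ with probability $\pi_Q=|\lambda_Q|^p/c_j^p$. Let $\lambda'$ and $\lambda''$ be supported on the chosen cubes, with entries $\lambda_{Q_j}/\pi_{Q_j}$ and $\ve_jc_j$. As $p\le1$, we have $|\lambda'|\le|\lambda''|$, and $\|\lambda''\|_Y=\|\lambda\|_Y$. We claim that, pointwise,
\begin{equation}\label{eq:claim}
|(T\lambda)_k(x)|^p\lesssim\EE|(T\lambda')_k(x)|^p+\EE|(T\lambda'')_k(x)|^p .
\end{equation}
Integration and Minkowski's inequality in $\ell^{q/p}$ then prove the lemma.

Write $(T\lambda)_k(x)=\sum_Q\lambda_Qu_Q$. Put $Z_j=c_j|u_{Q_j}|$ and $\tau^p=2\,\EE\max_jZ_j^p$. By \eqref{eq:signs}, $\tau^p$ is controlled by the last term of \eqref{eq:claim}. Call $Q\in\DD_j$ large if $c_j|u_Q|>\tau$. The event $\max_jZ_j\le\tau$ has probability at least $\frac12$. Splitting according to the first $j$ with $Z_j>\tau$, and using independence, we get
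$$\sum_{Q\text{ large}}|\lambda_Qu_Q|^p=\sum_j\EE\big(Z_j^p1_{\{Z_j>\tau\}}\big)\le2\,\EE\max_jZ_j^p=\tau^p .$$
Let $S$ be the sum of $\lambda'_{Q_j}u_{Q_j}$ over those $j$ for which $Q_j$ is not large. The last display gives
$$|(T\lambda)_k(x)|^p\le|\EE S|^p+\tau^p,\qquad \EE|S|^p\le\EE|(T\lambda')_k(x)|^p+\tau^p .$$
The summands of $S$ are independent and bounded by $\tau$. Expanding the fourth moment of $S-\EE S$ shows that $\|S\|_4\lesssim\|S\|_2+\tau$. So either $\|S\|_2\le\tau$, or $\|S\|_4\lesssim\|S\|_2$, in which case $\|S\|_2\lesssim\|S\|_p$ by H\"older's inequality. Thus $|\EE S|\lesssim\|S\|_p+\tau$, which proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
We use Lemma \ref{lem:weights} with $x(\lambda)_k=2^{ks}\|\lambda_k\|_p$, and with $y(\lambda)$ defined in the same way from the image of $\lambda$.

Let $p>1$. By Minkowski's inequality, \eqref{eq:vector} for the positive operator $H$ follows from the scalar inequality applied to $(\sum_i|\lambda^i|^p)^{1/p}$. So $A=\|H\|$, and similarly for $H^*$. Apply \eqref{eq:ARS} with
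\begin{equation}\label{eq:mu}
\mu(\{Q\})=(w_j2^{js})^p\int_Qa_j^p\quad(Q\in\DD_j),\qquad V(P)=(v_k2^{ks})^p|P|\quad(P\in\DD_k).
\end{equation}
It shows that $H:Y(v)\to Y(w)$ has norm comparable to $\cK^s_p(v,w)$. Since $H^*$ is the transpose of $H$ under the pairing $\sum_k\int\lambda_k\eta_k$, its weighted norm is comparable to $\cK^{-s}_{p'}(1/w,1/v)$. This proves both assertions for $p>1$.

Let $p\le1$. In the limiting case \eqref{eq:limit}, Lemma \ref{lem:one} gives $\|H\|\sim\cA$. Otherwise $\|H\|\sim\|H_p\|$ by Lemma \ref{lem:max}, because $H_\infty\lambda\le H\lambda\le H_p\lambda$ for $\lambda\ge0$. For $H_p$, the inequality \eqref{eq:vector} is again the scalar one, and $\|H_p\lambda\|^p_{Y(w)}=\sum_P|\lambda_P|^pU(P)$. So its weighted norm is $\sup\rho^{1/p}$, and $\|H_p\|\sim\cA$.

Finally, $\cN$ is the norm of $\cR$ on families with one nonzero entry per level: take $\lambda_{Q_j}=c_j2^{j(n/p-s)}$ and $y_{Q_j}=x_j$. For $q\ge p$, Lemma \ref{lem:one} gives $\|\cR\|\sim\cN$. For $q\le p$, the functional $\|\cdot\|_Y^q$ is subadditive, so we may assume that $\lambda$ is supported in one $\DD_j$. For $k\le j$, the $p$-triangle inequality gives
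$$2^{ks}\|\Phi_k*\nu_j^\lambda\|_p\lesssim2^{(j-k)(\sigma_p-s)}\|\Delta_jm\|_\infty\,2^{js}\|\lambda_j\|_p .$$
A single point at which $|\Delta_jm|$ is nearly maximal reverses this inequality for all $k\le j$ at once. Hence $\|\cR\|$ and $\cN$ are both comparable to the right side of \eqref{eq:Nsmall}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the known fact that $\|m\|_\infty\lesssim\|m\|_M$. For $j\ge1$ and $y\in\RR^n$ let $f(x)=e^{i2^j(x_1-y_1)}\Theta(2^j(x-y))$. Then $\Delta_jf=f$ and $\|f\|_B\sim2^{j(s-n/p)}$. By \eqref{eq:peetre}, $|\Delta_j(mf)(y)|\lesssim\|m\|_M$. But $\Delta_j(mf)(y)=\langle m,2^{jn}\kappa(2^j(\cdot-y))\rangle$ for a fixed $\kappa\in\Sch$ with $\int\kappa=\Theta(0)\ne0$. Letting $j\to\infty$ proves the fact. From now on $m\in L^\infty$.

\medskip
{\it Parts (a) and (b): sufficiency.}
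Normalize the right-hand side to be $1$. By Proposition \ref{prop:tree} and \eqref{eq:triv}, we have $\|H\|+\|\cR\|\lesssim1$, and also $\|H^*\|\lesssim1$ if $p>1$.

Testing $H$ on one cube bounds the first average in \eqref{eq:Gamma}. The second is bounded by testing $H^*$ on one level if $p>1$, and $\cR$ on one cube if $p\le1$. So $\Gamma\lesssim1$.

Summing Proposition \ref{prop:mol} over scales gives, for any $m\in L^\infty$,
\begin{equation}\label{eq:split}
\Big\|\Big(\Delta_k(mf^\lambda)-\Delta_km\sum_{j<k}f_j^\lambda-(\cR\lambda)_k\Big)_k\Big\|_Y\lesssim\Gamma\|\lambda\|_Y .
\end{equation}
The bound for $H$ extends to all nonnegative families by monotone convergence. Since $|f_j^\lambda|\lesssim\lambda_j^{*j}$, it follows that
\begin{equation}\label{eq:low}
\Big\|\Big(\Delta_km\sum_{j<k}f_j^\lambda\Big)_k\Big\|_Y\lesssim\|H\|\,\|\lambda\|_Y .
\end{equation}
Thus $\|mf^\lambda\|_B\lesssim\|\lambda\|_Y$.

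Now let $f\in\Sch$, and take $y_Q=z_Q$ and $\lambda_Q=\widetilde\Delta_jf(z_Q)$ for $Q\in\DD_j$. Then $\|\lambda\|_Y\lesssim\|f\|_B$ by \eqref{eq:peetre}. The function $\Phi_j(x-\cdot)\widetilde\Delta_jf$ has spectrum in $\{|\xi|<2\pi2^j\}$, so Poisson summation gives $\Delta_jf=f^\lambda_j$. The finite partial sums of the resulting series converge uniformly to $f$. Fatou's lemma yields \eqref{eq:def}.

\medskip
{\it Parts (a) and (b): necessity.}
Let $\|m\|_M=1$. Unless stated otherwise, $y_Q\in\overline Q$ is a point at which $|\Delta_jm|$ attains its maximum on $\overline Q$, where $Q\in\DD_j$.

\underline{Step 1:} testing on cut-offs. Fix an integer $N>|s|+n/p$. Choose $\chi\in C_0^\infty$ equal to $1$ on $[-1,2]^n$ with vanishing moments up to order $N$, and put $\chi_P=\chi(2^k(\cdot-z_P))$ for $P\in\DD_k$. These are smooth atoms, so by \cite{FJ}
\begin{equation}\label{eq:atoms}
\Big\|\sum_P\lambda_P\chi_P\Big\|_B\lesssim\|\lambda\|_Y,\qquad|\langle g,\chi_P\rangle|\lesssim2^{-ks}|P|^{1-1/p}\|g\|_B .
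\end{equation}
The second bound uses $B\subset B^{s-n/p}_{\infty,\infty}$ and the first bound in the space $B^{n/p-s}_{1,1}$. For $Q\in\DD_j$ with $Q\subseteq P$, the decay of $\Phi_j$ gives
\begin{equation}\label{eq:cut}
|\Delta_j(m\chi_P)(y_Q)-\Delta_jm(y_Q)|\lesssim2^{(k-j)N}.
\end{equation}

Put $Z_Q=\sum_P\ve_P\lambda_P\Delta_j(m\chi_P)(y_Q)$ and $t=\min\{1,p,q\}$. By \eqref{eq:peetre} and \eqref{eq:atoms}, $\|Z\|_Y\lesssim\|\lambda\|_Y$ for all signs. Minkowski's inequality then gives $\|(\EE|Z|^t)^{1/t}\|_Y\lesssim\|\lambda\|_Y$. By \eqref{eq:signs} and \eqref{eq:cut},
$$(H_\infty\lambda)_j\lesssim(\EE|Z_j|^t)^{1/t}+\sum_{k\le j}2^{(k-j)N}|\lambda_k| .$$
Hence $\|H_\infty\|\lesssim1$. In particular the first term in the braces of \eqref{eq:Gamma} is bounded.

Next let $\lambda$ be supported on the cubes of $\DD_j$ inside $P\in\DD_k$, with $\lambda_Q\Delta_jm(y_Q)\ge0$. We have $\langle mf^\lambda,\chi_P\rangle=\sum_Q\lambda_Q|Q|\Delta_j(m\chi_P)(y_Q)$. So \eqref{eq:atoms} and \eqref{eq:cut} give
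$$\int_Pa_j|\lambda_j|\lesssim2^{(j-k)s}|P|^{1-1/p}\|\lambda_j\|_p+2^{(k-j)N}\|\lambda_j\|_1 .$$
Take $|\lambda_j|=a_j^{p'-1}1_P$ if $p>1$, and take a single cube if $p\le1$. This bounds the second term in the braces, so $\Gamma\lesssim1$.

\underline{Step 2:} $\|H\|\lesssim1$. If $s<0$, use \eqref{eq:triv}. If $p\le1$ and $s\le\sigma_p$, then $s<n/p$, and we use $\|H\|\le\|H_p\|$, Lemma \ref{lem:max} and Step 1.

It remains to treat $s>\sigma_p$. For $\lambda\ge0$ put $g_k=\sum_{P\in\DD_k}\lambda_P\Theta(2^k(\cdot-z_P))$ and $g=\sum_kg_k$. Then $\lambda_k\le g_k\lesssim\lambda_k^{*k}$. By \eqref{eq:aver},
$$\|\Delta_jg_k\|_p+\|\Delta_j(mg_k)\|_p\lesssim2^{(k-j)\sigma_p}\|\lambda_k\|_p,\qquad k\ge j,$$
while $\Delta_jg_k=0$ for $k<j$. As $s>\sigma_p$, these bounds can be summed over scales, and $\|g\|_B\lesssim\|\lambda\|_Y$. Together with $\|mg\|_B\le\|g\|_B$ and \eqref{eq:E1}, they give
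$$\Big\|\Big(\Delta_jm\sum_{k\le j}g_k\Big)_j\Big\|_Y\lesssim\|\lambda\|_Y .$$
The $j$th function here has spectrum in $\{|\xi|\le2^{j+1}\}$. Its modulus at $y_Q$ is at least the value of $(H\lambda)_j$ on $Q$. By \eqref{eq:peetre}, $\|H\lambda\|_Y\lesssim\|\lambda\|_Y$.

\underline{Step 3:} the moments. For arbitrary points $y_Q$, the estimates \eqref{eq:split} and \eqref{eq:low} now give $\|\cR\|\lesssim1$. By Proposition \ref{prop:tree}, this completes (a), and (b) for $s>0$.

Let $p>1$ and $s<0$. Return to the maximum points $y_Q$, and choose the arguments of the $\lambda_Q$ so that all $\nu_j^\lambda\ge0$. Then
$$(H^*|\lambda|)_k\le\Theta_k*\sum_{j\ge k}\nu_j^\lambda
=\Theta_k*(mf^\lambda)-\sum_{j<k}\Theta_k*(mf_j^\lambda)-\sum_{j\ge k}\Theta_k*(mf_j^\lambda-\nu_j^\lambda).$$
The first two terms have $L^p$ norms $\lesssim\sum_{j\le k}\big(\|\Delta_j(mf^\lambda)\|_p+\|\lambda_j\|_p\big)$. These can be summed over scales since $s<0$. The last term is controlled by \eqref{eq:E2}. So $\|H^*\|\lesssim1$, and Proposition \ref{prop:tree} completes (b).

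\medskip
{\it Part (c).}
We use two standard facts. For $s\in\RR$ and $1\le p,q\le\infty$ (see \cite[Chapter 2]{BCD}),
\begin{equation}\label{eq:dual}
\|g\|_{B^s_{p,q}}\sim\sup\big\{|\langle g,h\rangle|:h\in\Sch,\ \|h\|_{B^{-s}_{p',q'}}\le1\big\}.
\end{equation}
Hence $M(B^s_{p,q})=M(B^{-s}_{p',q'})$. Also, for $s=0$ and $1<p<\infty$, the Haar characterization \cite[Chapter 2]{Tr2} reads
$$\|f\|_B\sim\|(d_kf)_k\|_Y\sim\|\bar f\|_Y,\qquad\text{where }\bar f_k=[d_kf]_k .$$

Call $f$ a Haar polynomial if it has compact support and is constant on the cubes of some $\DD_N$. Let $h_k(x)=(-1)^{\lfloor2^{k+1}x_1\rfloor}$. If $\lambda\ge0$ and $f=\sum_k\lambda_kh_k$, then $\bar f=\lambda$. For the rest of the proof, the operators $H_u$ and the measure \eqref{eq:mu} are formed with $b_j$ in place of $a_j$. Put $u=\min\{p,2\}$ and
$$(Gf)_j=b_j|E_jf|+(H_u\bar f)_j .$$

\underline{Step 1:} the least $K$ with $\|Gf\|_{Y(w)}\le K\|\bar f\|_{Y(v)}$ for all Haar polynomials is comparable to $\cL_p(v,w)$.

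If $p\le2$, the weighted norm of $H_u$ is $\sup\rho^{1/p}$. If $p>2$, it is comparable to $\cC(\rho^{2/(p-2)})^{1/2-1/p}$, by \eqref{eq:ARS} with exponent $p/2$ applied to $(\lambda_P^2)$. This is the second term of $\cL_p$. We may assume it is finite, so that $U$ is finite.

Write $f_Q$ for the average of $f$ on $Q$. The first term of $Gf$ has the norm of $Q\mapsto f_Q$ in $L^p(\mu)$. This function on $\DD$ equals
$$\sum_{R\in\DD_0}f_R1_{T(R)}+\sum_{k\ge0}\psi_k,\qquad\psi_k=\sum_{P\in\DD_k}\ \sum_{P'\text{ child of }P}(f_{P'}-f_P)1_{T(P')} .$$
Let $\mathcal G_k$ be the $\sigma$-algebra on $\DD$ generated by the sets $T(P)$, $P\in\DD_k$, and the singletons of level less than $k$. Then $\psi_k$ is $\mathcal G_{k+1}$-measurable, and
$$\EE_\mu(\psi_k\mid\mathcal G_k)=\sum_{P\in\DD_k}\theta_P1_{T(P)},\qquad\theta_P=\sum_{P'}(f_{P'}-f_P)\frac{U(P')}{U(P)} .$$
Burkholder's square function inequality and Stein's inequality for conditional expectations \cite{Pi} hold for any filtration. They give
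$$\Big\|\sum_k\big(\psi_k-\EE_\mu(\psi_k\mid\mathcal G_k)\big)\Big\|_{L^p(\mu)}\lesssim\Big\|\Big(\sum_k|\psi_k|^2\Big)^{1/2}\Big\|_{L^p(\mu)}\lesssim\|H_u\bar f\|_{Y(w)} .$$
The sum over $R\in\DD_0$ obeys the same bound. Therefore
$$\|Gf\|_{Y(w)}\sim\Big\|\sum_P\theta_P1_{T(P)}\Big\|_{L^p(\mu)}+\|H_u\bar f\|_{Y(w)} .$$

Since $\sum_{P'}(f_{P'}-f_P)=0$, we have $|\theta_P|\lesssim\omega(P)\bar f_P$, where $\bar f_P$ is the entry of $\bar f$ at $P$. Conversely, let $P^+$ and $P^-$ be distinct children of $P$ at which $U$ is largest and smallest. For $\lambda\ge0$ and $f=\sum_P\lambda_P(1_{P^+}-1_{P^-})$, we have $\bar f=\lambda$ and $\theta_P=\omega(P)\lambda_P$. Now \eqref{eq:ARS} with $h=\omega$ gives the first term of $\cL_p$.

\underline{Step 2:} sufficiency. By Step 1 and Lemma \ref{lem:weights}, $\|Gf\|_Y\lesssim\br{\cL_p}_{p,q}\|f\|_B$, and likewise for $(p',q')$. For Haar polynomials $f$ and $g$,
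$$\int mfg=\sum_{j\ge1}\int d_jm\,E_jf\,d_jg+\sum_{j\ge1}\int d_jm\,E_jg\,d_jf+\sum_{j\ge0}\int m\,d_jf\,d_jg .$$
By H\"older's inequality, this is bounded by a constant times
$$\big(\br{\cL_p}_{p,q}+\br{\cL_{p'}}_{p',q'}+\|m\|_\infty\big)\|f\|_{B^0_{p,q}}\|g\|_{B^0_{p',q'}} .$$
The approximations $1_{[-N,N)^n}E_Nf$ of $f\in\Sch$ converge in $L^2$ and do not increase $\|\bar f\|_Y$. So the bound holds for $f,g\in\Sch$, and \eqref{eq:dual} gives \eqref{eq:def}.

\underline{Step 3:} two consequences of $\|m\|_M=1$. Mollification and Fatou's lemma extend \eqref{eq:def} to Haar polynomials. For a finite family $(f^i)$ of these, Khintchine's and Minkowski's inequalities give
\begin{equation}\label{eq:khin}
\Big\|\Big(\Big(\sum_i|d_j(mf^i)|^2\Big)^{1/2}\Big)_j\Big\|_Y\lesssim\max_\ve\Big\|\sum_i\ve_if^i\Big\|_B .
\end{equation}
If $f^i$ is constant on $Q\in\DD_j$, then $d_j(mf^i)=f^id_jm$ on $Q$. Moreover, $\int_Q|d_jm|^p\sim\int_Qb_j^p$.

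Apply \eqref{eq:khin} to $f^k=\lambda_kh_k$, which is constant on the cubes of $\DD_j$ for $j>k$. The term $k=j$ of $H_2$ is controlled by $\|m\|_\infty$, so $\|H_2\|\lesssim1$. If $p<2$, use $H_\infty\le H_2$ and Lemma \ref{lem:max}. In all cases
\begin{equation}\label{eq:Hu}
\|H_u\|\lesssim1 .
\end{equation}

Next let $g$ be a Haar polynomial, and write $g_k=E_kg$ and $g_\infty=g$. Define stopping times by $\tau_0=0$ and $\tau_{i+1}=\inf\{k>\tau_i:|g_k|>2|g_{\tau_i}|\}$. Put $f^0=g_0$ and $f^i=g_{\tau_i}-g_{\tau_{i-1}}$. Each sum $\sum_i\ve_if^i$ is a martingale transform of $g$ by signs, so its norm in $B$ is $\lesssim\|g\|_B$. On a cube $Q\in\DD_j$ where $\tau_i\le j<\tau_{i+1}$, the function $f^i$ is constant and $\max_{k\le j}|g_k|\le2|g_{\tau_i}|\le4|f^i|$. Hence \eqref{eq:khin} gives
\begin{equation}\label{eq:maxg}
\big\|\big(b_j\max_{k\le j}|E_kg|\big)_j\big\|_Y\lesssim\|\bar g\|_Y .
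\end{equation}

\underline{Step 4:} necessity. By duality, Step 1 and Lemma \ref{lem:weights}, it suffices to prove \eqref{eq:vector} for $G$. We may take the Haar polynomials $f^i$ to be real. Put $F_k=(E_kf^i)_i$, a martingale with values in $\ell^p$, whose norm we denote by $|\cdot|_p$. Put $\Lambda_k=(\sum_i(\bar f^i_k)^p)^{1/p}$. Then $|F_0|_p\le\Lambda_0$ and $|F_{k+1}-F_k|_p\le2\Lambda_k$.

Let $J_x$ be the norming functional of $x\in\ell^p$, with $J_0=0$. The modulus of smoothness of $\ell^p$ has power type $u$ \cite{Pi}, so
\begin{equation}\label{eq:smooth}
|x+y|_p\le|x|_p+J_x(y)+C|y|_p^u|x|_p^{1-u},\qquad x\ne0 .
\end{equation}
The scalar Haar polynomial $g=\sum_kJ_{F_k}(F_{k+1}-F_k)$ satisfies $\bar g\le2\Lambda$.

Fix $j$ and a point of $\RR^n$, and put $S=(\sum_{k\le j}\Lambda_k^u)^{1/u}$. If $S=0$ then $F_j=0$, so suppose $S>0$. Let $l\le j$ be the last index with $|F_l|_p\le S$. If $l<j$, then $|F_{l+1}|_p\le3S$, and for $l<k<j$ the inequality \eqref{eq:smooth} gives
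$$|F_{k+1}|_p-|F_k|_p\le E_{k+1}g-E_kg+C\Lambda_k^uS^{1-u}.$$
Summing, we find in either case that $|F_j|_p\le2\max_{k\le j}|E_kg|+CS$. Since $u\le p$, Minkowski's inequality now yields
$$\Big(\sum_i(Gf^i)_j^p\Big)^{1/p}\le b_j\big(|F_j|_p+S\big)\lesssim b_j\max_{k\le j}|E_kg|+(H_u\Lambda)_j .$$
By \eqref{eq:Hu} and \eqref{eq:maxg}, the right side has norm $\lesssim\|\Lambda\|_Y$ in $Y$. This is \eqref{eq:vector}, and the theorem is proved.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Nonnegative matrices and the dependence on $q$}

Let $A=(A_{jk})_{0\le k\le j}$ be a nonnegative triangular matrix with finitely many nonzero entries. Let $e_1$ be the first coordinate vector, and put
$$m_A(x)=\sum_{k\le j}A_{jk}2^{(k-j)s}e^{i2^jx_1}\Theta\big(2^k(x-ke_1)\big).$$

\begin{Theorem}\label{thm:matrix}
Let $0<p<\infty$ and $\sigma_p<s<n/p$. For $0<q\le\infty$,
$$\|m_A\|_{M(B^s_{p,q})}^p\sim\big\|(A_{jk}^p)\big\|_{\ell^{q/p}\to\ell^{q/p}},$$
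with constants independent of $A$. If $q_1<q_2$, then $M(B^s_{p,q_2})\not\subset M(B^s_{p,q_1})$. If also $q_2>p$, then neither space contains the other.
\end{Theorem}

\begin{proof}
Here $\|m\|_M\sim\|m\|_\infty+\|H\|$, by Theorem \ref{thm:main}, Proposition \ref{prop:tree} and \eqref{eq:triv}. As $s>0$, we have $\|m_A\|_\infty\lesssim\max A_{jk}$. By the choice of spectra, $\Delta_jm_A$ is the sum of the terms with index $j$.

Test $H$ on $\lambda_k=c_k2^{k(n/p-s)}1_{P_k}$, where $c_k\ge0$ and $P_k\in\DD_k$ has lower corner $ke_1$. These cubes are disjoint, so $2^{jsp}\|(H\lambda)_j\|_p^p\ge\sum_kA_{jk}^pc_k^p$. This is the lower bound.

For the upper bound put $\eta_k(x)=(1+2^k|x-ke_1|)^{-L}$. Since $\sum_k\eta_k\lesssim1$,
$$a_j\lesssim\sum_kA_{jk}2^{(k-j)s}\eta_k^2\lesssim\max_kA_{jk}2^{(k-j)s}\eta_k .$$
So for $\lambda\ge0$ we have $2^{jsp}\|(H\lambda)_j\|_p^p\lesssim\sum_kA_{jk}^pc_k^p$, where now $c_k=2^{ks}\|\eta_k\sum_i\lambda_i\|_p$. Use $\eta_k\le1$ for $i\ge k$, and $\|\lambda_i\|_\infty\le2^{in/p}\|\lambda_i\|_p$ for $i<k$. This gives
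$$2^{ks}\|\eta_k\lambda_i\|_p\lesssim2^{-\delta|i-k|}2^{is}\|\lambda_i\|_p,\qquad\delta=\min\{s,n/p-s\}>0 .$$
Hence $\|c\|_{\ell^q}\lesssim\|\lambda\|_Y$, which is the upper bound.

A column of $N$ ones gives $\|m_A\|_M\sim N^{1/q}$, and a row of $N$ ones gives $\|m_A\|_M\sim N^{(1/p-1/q)_+}$. The multiplier spaces are complete and embed in $L^\infty$, so any inclusion between them is continuous by the closed graph theorem. Letting $N\to\infty$ proves the last two assertions.
\end{proof}

\subsection{Lipschitz multipliers of critical order}

On $h^p$, the condition of \cite{BL} is a Lipschitz condition whose critical order is $\sigma_p$. For Besov spaces the critical order is $\sigma_p-s$, and whether it suffices depends on $q$. Related product estimates are in \cite[Chapter 4]{RS}.

\begin{Theorem}
Let $0<p\le1$, $s<\sigma_p/2$ and $\alpha=\sigma_p-s$. If $q\le p$, then $M(B^s_{p,q})=B^\alpha_{\infty,\infty}$. If $q>p$, then $B^\alpha_{\infty,u}\subset M(B^s_{p,q})$ if and only if $1/u\ge1/p-1/q$.
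\end{Theorem}

\begin{proof}
We have $\alpha>\max\{s,0\}$. The part of $H$ from level $k$ to level $j$ has norm at most $2^{(j-k)s}\|a_j\|_\infty\le2^{(j-k)(s-\alpha)}\|m\|_{B^\alpha_{\infty,\infty}}$. Hence $\|m\|_\infty+\cA\lesssim\|m\|_{B^\alpha_{\infty,\infty}}$. For $q\le p$, \eqref{eq:Nsmall} gives $\cN\sim\|m\|_{B^\alpha_{\infty,\infty}}$.

Let $q>p$. By the $p$-triangle and H\"older inequalities, the $k$th term in \eqref{eq:N} is $\lesssim2^{-k\alpha}\|m\|_{B^\alpha_{\infty,r}}$. This proves the inclusion for $u\le r$.

Conversely, a finite sum $m=\sum_j\beta_j2^{-j\alpha}e^{i2^jx_1}$ has $\|m\|_{B^\alpha_{\infty,u}}=\|\beta\|_{\ell^u}$. In \eqref{eq:N}, keep only $k=0$ and let the points move apart. We get $\cN\gtrsim\sup_c\|(c_j\beta_j)\|_{\ell^p}=\|\beta\|_{\ell^r}$. By the closed graph theorem, the inclusion forces $u\le r$.
\end{proof}

\subsection{Lacunary series in smoothness zero}

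Recall that $h_j(x)=(-1)^{\lfloor2^{j+1}x_1\rfloor}$.

\begin{Theorem}
Let $2<p<\infty$, $\beta\in\ell^1$ and $m=\sum_j\beta_jh_j$. Then $m\in M(B^0_{p,p})$ if and only if
$$\sup_{k\ge0}\,(k+1)^{1/2-1/p}\Big(\sum_{j\ge k}|\beta_j|^p\Big)^{1/p}<\infty .$$
\end{Theorem}

\begin{proof}
Here $b_j=|\beta_j|$ is constant, so $\omega=0$ for both $p$ and $p'$. Thus $\cL_{p'}(1,1)=\|\beta\|_{\ell^{p'}}<\infty$. Put $\rho_k=\sum_{j\ge k}|\beta_j|^p$. Then $\cL_p(1,1)$ is finite exactly when
$$\sum_{k\ge l}\rho_k^{p/(p-2)}\lesssim\rho_l,\qquad l\ge0 .$$
This is the condition \eqref{eq:ARS}, on a single chain of cubes, for the Hardy inequality
$$\sum_j|\beta_j|^p\Big(\sum_{k\le j}c_k\Big)^{p/2}\lesssim\sum_kc_k^{p/2},\qquad c_k\ge0 .$$
By Muckenhoupt's criterion \cite{Mu}, that inequality holds if and only if $\sup_k(k+1)^{p/2-1}\rho_k<\infty$. Now apply Theorem \ref{thm:main}(c).
\end{proof}

The positive operator $H$ formed with $b_j$ would require the exponent $1-1/p$ in place of $1/2-1/p$. So the cancellation recorded by $\omega$ changes the answer when $s=0$.

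\end{document}
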